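\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{The $Tb$-theorem behind Vitushkin's conjecture\\ needs no growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nazarov, Treil and Volberg showed how to pass from a complex measure $\nu$ with bounded maximal Cauchy integral to a positive measure with the same property. Their estimate depends on a linear growth (Ahlfors) constant of $|\nu|$. We remove the growth condition from both the hypothesis and the estimate, and we find the best possible mass. If $C^*\nu\le L$ on a set $G$ containing no atoms of $\nu$, then there is a positive measure $\s\le|\nu|$ with $C^*\s\le A(\delta)L$ everywhere and with mass at least $|\nu(\C)|-|\nu|(\C\setminus G)-\delta\|\nu\|$. We also prove two bounds of optimal order. One removes the twentieth power of the accretivity constant from their quantitative theorem. The other uses only the $L^1(|\nu|)$-norm of the truncated Cauchy integrals.
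\end{abstract}

\noindent{\bf Table of contents}

\medskip
\noindent
0. What is proved here\\
I. What we borrow\\
II. Cutting out a set of small capacity\\
III. From an inequality to a positive measure\\
IV. Smearing\\
V. The Main Lemma. Isolated clusters are neutral\\
VI. Choice of the level and of the scale\\
VII. Two small quantities\\
VIII. Squaring the Cauchy integral\\
IX. End of the proof of the Main Theorem\\
X. The optimal bounds\\
XI. Proofs of the corollaries\\
XII. Examples

\sect{0. What is proved here}

The analytic capacity $\gamma(S)$ of a compact set $S\subset\C$ is the supremum of $\lim_{z\to\infty}|zf(z)|$ over the functions $f$ analytic off $S$ with $|f|\le1$ and $f(\infty)=0$. Vitushkin's conjecture, settled by Calder\'on and David (see [D]), says that a set of finite length has zero capacity exactly when it is purely unrectifiable. The analytic part of its proof turns a complex measure with bounded Cauchy integral into a positive one.

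For a finite complex measure $\nu$ on the plane write
$$
C_\e\nu(z)=\int_{|z-y|>\e}\frac{d\nu(y)}{z-y},\qquad
C^*\nu=\sup_{\e>0}|C_\e\nu|,\qquad
M_1\nu(z)=\sup_{r>0}\frac{|\nu|(B(z,r))}{r}.
$$
The untruncated integral $C\nu$ converges absolutely almost everywhere with respect to area.

The main theorem of Nazarov, Treil and Volberg [NTV] concerns $\nu=\phi\,\mathcal H^1|E$, where $\mathcal H^1(E)<\infty$ and $\phi$ is bounded and nonzero. If $C^*\nu$ is bounded, then so is $C^*(\psi\,\mathcal H^1|E)$ for some bounded nonzero $\psi\ge0$.

Its quantitative form is Theorem 3 of [NTV]. There $\mu$ is a probability measure with finite upper linear density almost everywhere, $|b|\le1$, and $|\int b\,d\mu|=\alpha$. The numbers $L$ and $M$ are chosen so that, in particular, $C^*(b\mu)\le L$ and $M_1\mu\le M$ outside a set of measure $\alpha/16$. The conclusion is that, on some set of measure at least $3\alpha/16$, the Cauchy operator has $L^2(\mu)$-norm at most $ALM\alpha^{-20}$.

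We show that $M$ is not needed at all.

\head{Main Theorem:}
{\it For every $\delta\in(0,1)$ there is a constant $A(\delta)$ with the following property. Let $\nu$ be a finite complex measure with compact support, and let $L>0$. Let $G$ be a Borel set that contains no atoms of $\nu$ and on which $C^*\nu\le L$. Then there is a measure $\s$, with $0\le\s\le|\nu|\big|_G$, such that}
$$
\|\s\|\ge|\nu(\C)|-|\nu|(\C\setminus G)-\delta\|\nu\|,
\qquad
\sup_{z\in\C}C^*\s(z)\le A(\delta)L .
$$

Nothing is assumed about the length or area of the support, about the density of $|\nu|$, or about $C^*\nu$ outside $G$. The mass $|\nu(\C)|-|\nu|(\C\setminus G)$ is best possible, and atoms must be excluded (Section XII).

The qualitative theorem now becomes an exact description, valid for every measure.

\head{Corollary 1:}
{\it Let $\nu$ be any finite complex measure, and let $E=\{x: C^*\nu(x)<\infty,\ \nu(\{x\})=0\}$. There is a function $0\le\psi\le1$, positive $|\nu|$-a.e.\ on $E$, with $C^*(\psi|\nu|)\le1$ everywhere. Every $0\le\psi\le1$ for which $C^*(\psi|\nu|)$ is bounded vanishes $|\nu|$-a.e.\ outside $E$.}

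\medskip
With a little more information, the bound for $C^*\s$ can be given its right order.

\head{Theorem (optimal bounds):}
{\it Let $\nu$ be a finite complex measure with compact support and $\nu(\C)\ne0$, and let $\delta\in(0,1)$.

\smallskip
a) If $C^*\nu\le L$ and $M_1\nu\le M$ on a Borel set $G$, then there is $0\le\s\le|\nu|\big|_G$ with
$$
\|\s\|\ge(1-\delta)|\nu(\C)|-|\nu|(\C\setminus G),\qquad \sup_\C C^*\s\le A(\delta)(L+M).
$$

b) If $\nu$ has no atoms and $I:=\liminf_{\e\to0}\int|C_\e\nu|\,d|\nu|$ is finite, then there is $0\le\s\le|\nu|$ with}
$$
\|\s\|\ge(1-\delta)|\nu(\C)|,\qquad \sup_\C C^*\s\le A(\delta)\frac{I}{|\nu(\C)|}.
$$

In the language of Theorem 3 of [NTV], we get the following.

\head{Corollary 2:}
{\it Let $\mu$ be a compactly supported probability measure without atoms, let $|b|\le1$, and let $|\int b\,d\mu|=\alpha>0$.

\smallskip
a) If $\mu\{C^*(b\mu)>L\}\le\alpha/2$, then there is a set $F$ with $\mu(F)\ge\alpha/4$ and $\|C\|_{L^2(\mu|F)\to L^2(\mu|F)}\le A(\alpha)L$.

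\smallskip
b) If $\mu\{C^*(b\mu)>L\text{ or }M_1\mu>M\}\le\alpha/2$, then the same holds with the bound $A\,(L+M)$, where $A$ is absolute.}

\head{Earlier work.}
Tolsa [T1] used the theorem of [NTV] to prove that $\gamma$ is comparable to its version defined by positive measures. We use his theorem throughout, so nothing here is a new proof of it. It starts from a function that is bounded off the support, and it gives a measure on the support which need not be dominated by $|\nu|$. Part a) of the optimal bounds is a fairly short deduction from it.

The theorem of [NTV] has been carried over to other kernels; see [MMT] and [F]. These versions keep the growth condition, and their constants depend on accretivity.

Qualitative results without a growth condition go back to Jones and Poltoratski [JP]. The closest is due to Tolsa [T2]: if $C^*\mu<\infty$ $\mu$-a.e., then $\mu$ has finite upper linear density almost everywhere off its atoms. For such positive $\mu$, Corollary 1 follows from [T2] and [NTV]. The point of the Main Theorem is the uniform estimate, with the sharp mass, for complex measures and with an arbitrary exceptional set. It cannot be obtained by first bounding $M$ in terms of $L$, because an oscillating measure can have a small maximal Cauchy integral and an arbitrarily large density.

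\head{The method.}
Formally $(C\nu)^2=2C(C\nu\cdot\nu)$. This identity was used for uniqueness questions by Tolsa and Verdera [TV] and by Melnikov, Poltoratski and Volberg [MPV]. It suggests that the capacity of $\{|C\nu|>\la\}$ should decay faster than $1/\la$, and any such gain is enough for us.

The exceptional set destroys the identity. We save a version of it by suppressing the kernel with a Lipschitz function, as in [NTV], at a density level chosen by averaging. The price is a diagonal term, which is large where $\nu$ looks like an atom. We deal with such places by comparing truncated integrals centred at different points of $G$, a device familiar from Mattila's work on symmetric measures [Ma].

\head{What is not proved.}
Our constant $A(\delta)$ in the Main Theorem is of triple exponential size, and so is $A(\alpha)$ in Corollary 2a). We do not know whether the error $\delta\|\nu\|$ can be replaced by $\delta|\nu(\C)|$. Part a) of the optimal bounds does this only at the cost of bringing $M$ back.

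\sect{I. What we borrow}

Discs $B(x,r)$ are open. The letter $A$ and the signs $\lesssim$, $\approx$ refer to absolute constants. Put $\NN\eta=C^*\eta+M_1\eta$. Operator norms of $C$ are understood uniformly over the truncations. We use the following known results.

\medskip
1) (Tolsa [T1]; see also [To, Chapters 4 and 6].) For compact sets, $\gamma(S\cup S')\lesssim\gamma(S)+\gamma(S')$. Every compact $S$ supports a positive measure $\om$ such that
$$
\|\om\|\gtrsim\gamma(S),\qquad \om(B(x,r))\le r\ \text{ for all discs},\qquad \|C\|_{L^2(\om)\to L^2(\om)}\lesssim1.
$$

2) (Weak type estimate; [NTV2], [To, Chapter 2].) If $\om$ has the last two properties, then
$$
\om\{\NN\eta>\la\}\lesssim\|\eta\|/\la
$$
for every finite complex measure $\eta$.

\smallskip
3) ($T1$-theorem; [NTV1], [To].) If $\s\ge0$ and $\NN\s\le\La$ everywhere, then $\|C\|_{L^2(\s)\to L^2(\s)}\lesssim\La$.

\medskip
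By 1) and 2),
\begin{equation}\label{weak}
\gamma(S)\lesssim\|\eta\|/\la\qquad\text{for every compact }S\subset\{\NN\eta\ge\la\}.
\end{equation}
We also use outer regularity: $\gamma\{\dist(\cdot,S)\le\tau\}\to\gamma(S)$ as $\tau\to0$.

Two elementary remarks will be needed. First, let $a$ be a Lipschitz function of bounded variation on $[0,\infty)$ with $a(0)=0$. Fubini's theorem gives
\begin{equation}\label{radial}
\Bigl|\int\frac{a(|x-y|)}{x-y}\,d\nu(y)\Bigr|
=\Bigl|\int_0^\infty a'(\e)\,C_\e\nu(x)\,d\e\Bigr|
\le \operatorname{Var}(a)\,C^*\nu(x).
\end{equation}

Second, fix $z$. For almost every $r$, the means of $C\s(w)$ and of $(w-z)C\s(w)$ over the circle $|w-z|=r$ are $C_r\s(z)$ and $\s(B(z,r))$. By one-sided continuity in $r$, for $\s\ge0$ we get
\begin{equation}\label{circle}
|C\s|\le\La\ \text{ a.e. in }\C\quad\Longrightarrow\quad C^*\s\le\La\ \text{ and }\ M_1\s\le\La\ \text{ everywhere}.
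\end{equation}

\sect{II. Cutting out a set of small capacity}

\head{Cut-off Lemma:}
{\it Let $S$ be compact, $g>\gamma(S)$ and $0<\delta<1$. There is a finite measure $\eta$ with bounded density such that $h=1+C\eta$ is smooth, both $h$ and $\eta$ vanish near $S$, and}
$$
|h|\le1+\delta,\qquad\|\eta\|\le A_1(\delta)\,g .
$$

\head{Proof:}
Let $v\ne0$ be a bounded function with compact support, regarded as a measure. Put $\la=\|Cv\|_\infty$, $v_1=v1_S$ and $v_2=v-v_1$. The set $S'=S\cup\{|Cv_2|\ge\la\}$ is compact, and $\gamma(S')\lesssim\gamma(S)+\|v_2\|_1/\la$ by (\ref{weak}). Off $S'$ the function $Cv_1$ is analytic and bounded by $2\la$, so $|\int v_1|\le2\la\gamma(S')$. Hence
$$
\Bigl|\int v\Bigr|\lesssim g\,\|Cv\|_\infty+\int_{\C\setminus S}|v|.
$$
Apply the Hahn--Banach theorem in $C_0(\C)\oplus L^1(\C\setminus S)$, where $C_0(\C)$ is the space of continuous functions vanishing at infinity. We obtain a measure $\eta$ with $\|\eta\|\lesssim g$, and a function $h$ with $|h|\le A$ and $h=0$ on $S$, such that
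$$
\int v=\int Cv\,d\eta+\int hv=\int(h-C\eta)\,v\qquad\text{for all }v.
$$
Thus $h=1+C\eta$ almost everywhere.

Now do this for a small closed neighbourhood of $S$, and mollify. Then $h$ is smooth, vanishes near $S$ and tends to $1$ at infinity. The density of $\eta$ is $\bar\partial h/\pi$, so it vanishes near $S$ too. This proves the lemma with $|h|\le A$ in place of $|h|\le1+\delta$.

To improve the bound, put $S_0=S$. Given $S_j$, construct $h_j=1+C\eta_j$ for it, and let
$$
S_{j+1}=\{|h_j-1|\ge\delta/2\}.
$$
This is a compact set containing $S_j$, and $\gamma(S_{j+1})\lesssim\|\eta_j\|/\delta$ by (\ref{weak}). So we can keep $\|\eta_j\|\le(A/\delta)^{j+1}g$.

We have $h_j=0$ on $S_j$ and $|h_j|\le1+\delta/2$ off $S_{j+1}$. Therefore at each point $|h_j|>1+\delta/2$ for at most one $j$. The average of the first $\lceil2A/\delta\rceil$ functions $h_j$ has all the required properties. $\square$

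\medskip
For this pair $h,\eta$ and any finite measure $\nu$, Fubini's theorem gives
\begin{equation}\label{split}
\nu(\C)=\int h\,d\nu+\int C\nu\,d\eta .
\end{equation}

\sect{III. From an inequality to a positive measure}

The next lemma is a form of the duality argument of Davie and {\O}ksendal [DO].

\head{Duality Lemma:}
{\it Let $\mu$ be a finite positive measure on a compact set $G$. Let $a,\la>0$, and suppose that
$$
a\le\la\gamma(S)+\mu(G\setminus S)\qquad\text{for every compact }S\subset G.
$$
Then for every $\delta\in(0,1)$ there is $0\le\s\le\mu$ with $\|\s\|\ge(1-\delta)a$ and $C^*\s\le A\la/\delta$ everywhere.}

\head{Proof:}
Put $\La=A\la/\delta$ with a large $A$. Let $\mathcal P$ be the convex set of functions $0\le\psi\le1$ with $\int\psi\,d\mu\ge(1-\delta)a$. Taking $S=\emptyset$, we see that it is not empty.

Let $\varphi$ be a radial mollifier. We claim that $\|C(\varphi*(\psi\mu))\|_\infty<\La$ for some $\psi\in\mathcal P$. If not, separation in $C_0(\C)$ gives a measure $\eta$ with $\|\eta\|=1$ such that the continuous function $w=C(\varphi*\eta)$ satisfies
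$$
\Bigl|\int\psi w\,d\mu\Bigr|\ge\La\qquad\text{for all }\psi\in\mathcal P .
$$
Let $S=G\cap\{|w|\ge\La/a\}$. By (\ref{weak}), $\la\gamma(S)\le\delta a$, and so $\mu(G\setminus S)\ge(1-\delta)a$. Take for $\psi$ the multiple of $1_{G\setminus S}$ with integral $(1-\delta)a$. Then $|\int\psi w\,d\mu|\le(1-\delta)\La$, a contradiction.

Now shrink the mollifier, and pass to a weak$^*$ limit $\psi\in\mathcal P$ in $L^\infty(\mu)$. The Cauchy integrals converge as distributions, so $|C(\psi\mu)|\le\La$ almost everywhere. It remains to apply (\ref{circle}). $\square$

\sect{IV. Smearing}

Let $\nu$ have compact support. Let $F$ be a nonempty compact set, and put $d(y)=\dist(y,F)$. Spread the mass of $\nu$ at each point $y\notin F$ uniformly over $B(y,d(y)/10)$, and leave the mass on $F$ in place. Call the result $\wt\nu$. Then $\wt\nu(\C)=\nu(\C)$, and for $z\notin F$,
$$
f(z):=C\wt\nu(z)=\int k_z\,d\nu,\qquad
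k_z(y)=\frac{\overline{z-y}}{\max\{|z-y|,\,d(y)/10\}^2}.
$$
The function $f$ is continuous off $F$ and vanishes at infinity.

The maximum in the denominator is comparable to $d(z)+|z-y|$. Hence
\begin{equation}\label{kernel}
|k_z(y)|\lesssim\frac1{d(z)+|z-y|},\qquad
|\nabla k_z(y)|\lesssim\frac1{(d(z)+|z-y|)^2}.
\end{equation}
The function
$$
e_z(y)=1-(z-y)k_z(y)
$$
takes values in $[0,1]$, vanishes outside $B(z,d(z)/9)$, and has Lipschitz constant at most $A/d(z)$. In particular, for every finite measure $\xi$,
\begin{equation}\label{kN}
\Bigl|\int k_z\,d\xi\Bigr|\lesssim\NN\xi(z).
\end{equation}

Suppose now that $S\supset F$ is compact and that $|f|\le\la$ off $S$. Take $g>\gamma(S)$ and the function $h$ from the Cut-off Lemma. Applying (\ref{split}) to $\wt\nu$, we get
\begin{equation}\label{smear}
|\nu(\C)|\le\Bigl|\int\wt h\,d\nu\Bigr|+A_1(\delta)\,\la g .
\end{equation}
Here $\wt h(y)$ is the mean of $h$ over $B(y,d(y)/10)$ for $y\notin F$, and
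\begin{equation}\label{htilde}
\wt h=0\ \text{ on }F,\qquad|\wt h|\le1+\delta,\qquad|\nabla\wt h|\lesssim1/d\ \text{ off }F.
\end{equation}

\sect{V. The Main Lemma. Isolated clusters are neutral}

\head{Main Lemma:}
{\it Let $\nu$ be a finite complex measure with compact support, and let $L>0$. Let $G$ be a compact set that contains no atoms of $\nu$ and on which $C^*\nu\le L$. Then for every $\delta\in(0,1)$,}
$$
|\nu(\C)|\le|\nu|(\C\setminus G)+2\delta\|\nu\|+A_2(\delta)\,L\,\gamma(G).
$$

The proof occupies Sections V--IX. After multiplying $\nu$ by a constant and dilating the plane, we may assume that $\|\nu\|=L=1$. Put $\mu=|\nu|$.

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $n\ge2$ be an integer, to be chosen at the end in terms of $\delta$ only, and put
$$
K=100^n,\qquad J=nK^{8n}.
$$

Call $B(x,r)$ a {\it cluster disc} if
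$$
x\in G,\qquad G\cap B(x,Kr)\subset B(x,r),\qquad\mu(B(x,r))\ge Kr .
$$
Let $F$ be the compact set obtained by removing all cluster discs from $G$.

\head{Lemma:}
{\it The set $G\setminus F$ is covered by countably many disjoint sets $U_i$, each a disc or a point, such that}
\begin{equation}\label{neutral}
\sum_i|\nu(U_i)|\lesssim\frac1n,\qquad \diam U_i\lesssim\frac1n\dist(U_i,F).
\end{equation}

\head{Proof:}
The radii of cluster discs are at most $1/K$. By Vitali's lemma we can select cluster discs $B(x_i,r_i)$ with two properties. The discs $D_i=B(x_i,Kr_i/10)$ are disjoint. For every cluster disc $B(x,r)$, the disc $B(x,Kr/10)$ meets some $D_i$ with $r\le2r_i$.

In the latter situation $B(x,r)\subset B(x_i,Kr_i)$. Hence $G\setminus F$ is the union of the compact sets $Q_i=G\cap B(x_i,r_i)$. Also $\sum r_i\le1/K$, and $F$ does not meet $B(x_i,Kr_i)$.

If $Q_i$ is a point, let $U_i=Q_i$. Then $\nu(U_i)=0$. This is the only place where the absence of atoms is used.

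Otherwise take $p,q\in Q_i$ with $s:=|p-q|=\diam Q_i\le2r_i$. The $n$ rings
$$
\{R/2\le|y-p|<4R\},\qquad R=8s,\ 8^2s,\ \dots,\ 8^ns,
$$
are disjoint and lie in $D_i$. Fix an $R$ whose ring has $\mu$-measure at most $\mu(D_i)/n$. Put $U_i=B(p,R/2)$, so that $Q_i\subset U_i\subset D_i$, and consider
$$
u(y)=\overline{(y-p)}\,\chi\Bigl(\frac{|y-p|}R\Bigr)-\overline{(y-q)}\,\chi\Bigl(\frac{|y-q|}R\Bigr).
$$
Apply (\ref{radial}) at $p$ and at $q$ with $a(r)=r^2\chi(r/R)$. This gives $|\int u\,d\nu|\lesssim R^2$.

On the other hand, $u=\overline{q-p}$ on $U_i$, $u=0$ outside $B(p,4R)$, and $|u|\lesssim s$ everywhere. Therefore
$$
|\nu(U_i)|\lesssim\frac{R^2}s+\frac{\mu(D_i)}n\lesssim64^nr_i+\frac{\mu(D_i)}n .
$$
Summing over $i$ gives the first estimate in (\ref{neutral}). The second holds because $\diam U_i\le2\cdot8^nr_i$ and $\dist(U_i,F)\ge Kr_i/2$. $\square$

\medskip
If $F$ is empty, then $|\nu(\C)|\le\mu(\C\setminus G)+A/n$, and the Main Lemma follows. So assume that $F\ne\emptyset$, and take $d$, $k_z$ and $f$ from Section IV for this $F$.

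Every function $\wt h$ satisfying (\ref{htilde}) oscillates by at most $A/n$ on each $U_i$. Since $G\subset F\cup\bigcup U_i$, it follows from (\ref{neutral}) that
\begin{equation}\label{first}
\Bigl|\int\wt h\,d\nu\Bigr|\le(1+\delta)\,\mu(\C\setminus G)+\frac An .
\end{equation}
This takes care of the first term in (\ref{smear}). For the second, we need a level $\la$ at which the set $\{|f|\ge\la\}$ has capacity much smaller than $1/\la$.

\sect{VI. Choice of the level and of the scale}

Fix a small $\tau>0$. No constant below depends on it.

For $\La>0$ let $H_\La$ be the union of all discs with $\mu(B(x,r))>\La r$; these are the non-Ahlfors discs of [NTV]. Define
$$
t(x)=\max\{\dist(x,\C\setminus H_\La),\ d(x),\ \tau\},\qquad
P(x)=\int\frac{t(x)\,d\mu(y)}{(t(x)+|x-y|)^2}.
$$
The function $t$ is $1$-Lipschitz. A disc $B(x,r)$ with $r>t(x)$ is not contained in $H_\La$. Consequently,
\begin{equation}\label{growth}
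\mu(B(x,r))\le\La r\quad\text{for }r\ge t(x),\qquad\text{and}\qquad P(x)\lesssim\La .
\end{equation}

\head{Choice of $\La$.}
Write $t_j$ and $P_j$ for the functions corresponding to $\La=2^j$. We claim that for every $x$,
$$
\sum_j\frac{d(x)}{t_j(x)}\cdot\frac{P_j(x)}{2^j}\lesssim1 .
$$
We may assume that $d(x)>0$. For $k\ge0$, group together the indices $j$ with $2^kd(x)\le t_j(x)<2^{k+1}d(x)$. Within one group all $P_j(x)$ are comparable to a single number $p_k$, and $2^j\gtrsim p_k$ by (\ref{growth}). So the group contributes at most $A2^{-k}$, and the claim follows.

Integrate the claim against $\mu$, and look at the indices $J\le j<2J$. We find a level $\La$ such that
\begin{equation}\label{level}
2^J\le\La\le4^J,\qquad\int\frac dt\,P\,d\mu\lesssim\frac\La J .
\end{equation}
This $\La$ is fixed from now on.

\head{Choice of $N$.}
For $N\in\{K^4,K^8,\dots,K^{4n}\}$ put
$$
\rho(x)=\frac{t(x)}N,\qquad W(x)=\{y:\ K^{-2}\rho(x)\le|y-x|<K^2\rho(x)\}.
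$$
For a fixed $x$ these $n$ rings are disjoint and lie in $B(x,t(x))$. By (\ref{growth}) we can therefore fix $N$ so that
\begin{equation}\label{scale}
\int\frac{\mu(W(x))}{t(x)}\,d\mu(x)\le\frac\La n .
\end{equation}

\sect{VII. Two small quantities}

Introduce the symmetric cut-off
$$
\kappa(x,y)=\frac12\chi\Bigl(\frac{|x-y|}{\rho(x)}\Bigr)+\frac12\chi\Bigl(\frac{|x-y|}{\rho(y)}\Bigr).
$$
It equals $1$ when $|x-y|\le\tau/N$. Define the suppressed Cauchy integral and the local mass by
$$
T(x)=\int\frac{1-\kappa(x,y)}{x-y}\,d\nu(y),\qquad
m(x)=\int\chi\Bigl(\frac{|x-y|}{\rho(x)}\Bigr)d\nu(y).
$$

\head{Lemma:}
\begin{equation}\label{small}
\int\Bigl(|T|+\frac{|m|}t\Bigr)d\mu\lesssim\frac\La n .
\end{equation}

\head{Proof:}
Fix $x$, and write $t,\rho,d,P,W$ for the values at $x$. We shall show that
\begin{equation}\label{point}
|T(x)|+\frac{|m(x)|}t\lesssim1+\frac\La{K^2}+\frac{\mu(W)}t+N^2\,\frac dt\,P .
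\end{equation}
Since $N^2\le J/n$ and $\La\ge n$, the lemma then follows from (\ref{level}) and (\ref{scale}). Let $x'$ be a point of $F$ nearest to $x$.

\smallskip
{\it Estimation of $T$.} The function $\rho(\cdot)$ is $1/N$-Lipschitz. So the difference $\kappa(x,y)-\chi(|x-y|/\rho)$ vanishes unless $\rho/2\le|x-y|\le3\rho$, and there it is $O(1/N)$. Its contribution to $T(x)$ is at most $A\mu(W)/(N\rho)=A\mu(W)/t$.

What remains is $\int q(x-y)\,d\nu(y)$, where $q(w)=(1-\chi(|w|/\rho))/w$. By (\ref{radial}),
$$
\Bigl|\int q(x'-y)\,d\nu(y)\Bigr|\le1.
$$
Also $|x-x'|=d\le t$, and
$$
|\nabla q(w)|\lesssim(\rho+|w|)^{-2}\le N^2(t+|w|)^{-2}.
$$
Hence replacing $x'$ by $x$ changes the integral by at most $AN^2(d/t)P$.

\smallskip
{\it Estimation of $m$.} If $d>K^{-2}\rho$, then $N^2d/t\ge1$, and the trivial bound $|m(x)|\le\mu(B(x,t))\lesssim tP$ is enough.

So let $d\le K^{-2}\rho$, and put $B_0=B(x,K^{-2}\rho)$. Then
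$$
B_0\subset B(x',\rho),\qquad |m(x)|\le|\nu(B_0)|+\mu(W).
$$
If $\mu(B(x',\rho))<K\rho$, then $|\nu(B_0)|\le t$, and (\ref{point}) holds.

Otherwise we use the fact that $B(x',\rho)$ is not a cluster disc, because $x'\in F$. There must be a point $x''\in G$ with $\rho\le|x''-x'|<K\rho$. Put $R=|x''-x|$, so that $\rho/2\le R\le2K\rho$. Since $C^*\nu(x'')\le1$,
$$
\Bigl|\int_{R/2<|y-x''|\le2R}\frac{x''-x}{x''-y}\,d\nu(y)\Bigr|\le2R\le t .
$$
The domain of integration contains $B_0$, where the integrand is $1+O(K^{-2})$. The rest of the domain lies in $W$, and there the integrand has modulus at most $2$. Thus
$$
|\nu(B_0)|\lesssim t+K^{-2}\mu(B_0)+\mu(W).
$$
Since $\mu(B_0)\le\La t$, this gives (\ref{point}). $\square$

\sect{VIII. Squaring the Cauchy integral}

Let $\xi$ be the measure $T\,d\nu$, and put
$$
V(z)=\int\frac{|m(x)|+\La\rho(x)}{(t(x)+|z-x|)^2}\,d\mu(x),\qquad
\beta(z)=\frac{\mu(B(z,d(z)/9))}{d(z)} .
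$$

\head{Lemma:}
{\it If $z\notin H_\La$ and $d(z)\ge\tau$, then}
\begin{equation}\label{square}
|f(z)|^2\lesssim\NN\xi(z)+V(z)+\La\beta(z).
\end{equation}

\head{Proof:}
For such $z$ we have $t(z)=d(z)$. Write $k=k_z$, $e=e_z$ and $\ell(x)=d(z)+|z-x|$. Since $t$ is $1$-Lipschitz, $t(x)\le\ell(x)$. Split
$$
f(z)^2=\iint\kappa\,k(x)k(y)\,d\nu(x)d\nu(y)+\iint(1-\kappa)\,k(x)k(y)\,d\nu(x)d\nu(y).
$$

By symmetry, the first integral equals
$$
\int k(x)\Bigl[\int\chi\Bigl(\frac{|x-y|}{\rho(x)}\Bigr)k(y)\,d\nu(y)\Bigr]d\nu(x).
$$
By (\ref{kernel}) and (\ref{growth}), the bracket differs from $k(x)m(x)$ by at most
$$
A\,\frac{\rho(x)}{\ell(x)^2}\,\La t(x)\le A\,\frac{\La\rho(x)}{\ell(x)}.
$$
Since $t(x)+|z-x|\le2\ell(x)$, the first integral is $O(V(z))$.

In the second integral we use the identity
$$
k(x)k(y)=\frac{k(x)-k(y)}{x-y}-\frac{k(x)e(y)-k(y)e(x)}{x-y},
$$
which follows from $e(y)=1-(z-y)k(y)$. Because $\kappa$ is symmetric, the first fraction contributes exactly $2\int kT\,d\nu$. By (\ref{kN}), this is $O(\NN\xi(z))$.

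The second fraction is symmetric, and it vanishes unless one of the two points lies in $B(z,d(z)/9)$. Suppose that $y$ does. If $|x-z|\ge d(z)/2$, then $e(x)=0$ and $|x-y|\approx\ell(x)$, so the fraction is $O(\ell(x)^{-2})$. If $|x-z|<d(z)/2$, the same bound follows from the Lipschitz estimates for $k$ and $e$. So this fraction contributes at most
$$
A\,\mu(B(z,d(z)/9))\int\frac{d\mu}{\ell^2}=A\beta(z)P(z)\lesssim\La\beta(z).\qquad\square
$$

\sect{IX. End of the proof of the Main Theorem}

Put
$$
\la=\frac\La{\sqrt n},\qquad S_1=\{z:\ d(z)\ge\tau,\ |f(z)|\ge\la\}.
$$
The set $S_1$ is compact. We claim that
\begin{equation}\label{gain}
\gamma(S_1)\lesssim\frac1\La=\frac1{\sqrt n}\cdot\frac1\la .
\end{equation}

Let $\om$ be the measure on $S_1$ given by fact 1) of Section I. By Vitali's lemma, $H_\La$ is covered by discs whose radii add up to at most $5/\La$. So $\om(H_\La)\lesssim1/\La$.

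At each point of $Z=S_1\setminus H_\La$, one of the three terms in (\ref{square}) is $\gtrsim\La^2/n$. We take them in turn.

\smallskip
{\it The term $\NN\xi$.} By (\ref{small}), $\|\xi\|\lesssim\La/n$. The weak type estimate shows that the corresponding part of $Z$ has $\om$-measure $O(1/\La)$.

\smallskip
{\it The term $V$.} Linear growth gives $\int(t+|z-x|)^{-2}d\om(z)\lesssim1/t$. By (\ref{small}),
$$
\int V\,d\om\lesssim\int\Bigl(\frac{|m|}t+\frac\La N\Bigr)d\mu\lesssim\frac\La n .
$$
Chebyshev's inequality again gives $\om$-measure $O(1/\La)$.

\smallskip
{\it The term $\La\beta$.} Let $z\in Z$ and $y\in B(z,d(z)/9)$. Then both $d(y)$ and $t(y)$ lie between $\frac89d(z)$ and $\frac{10}9d(z)$, and $\beta(z)\lesssim P(y)$. Hence
$$
\beta(z)^2\lesssim\int_{|y-z|<t(y)}\frac{d(y)}{t(y)}\,\frac{P(y)}{t(y)}\,d\mu(y).
$$
By linear growth and (\ref{level}), $\int_Z\beta^2\,d\om\lesssim\La/J$. So the part of $Z$ where $\beta\gtrsim\La/n$ has $\om$-measure at most $An^2/(J\La)\le A/\La$.

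\smallskip
Altogether $\gamma(S_1)\lesssim\|\om\|\lesssim1/\La$, which is (\ref{gain}).

Now apply (\ref{smear}) with $S=S_1\cup\{d\le\tau\}$. Using (\ref{first}), (\ref{gain}), semiadditivity and $\la\le4^J$, we obtain
$$
|\nu(\C)|\le\mu(\C\setminus G)+\delta+\frac An+AA_1(\delta)\Bigl(\frac1{\sqrt n}+4^J\gamma\{d\le\tau\}\Bigr).
$$
Choose $n=n(\delta)$ so that $A/n+AA_1(\delta)/\sqrt n\le\delta$. As $\tau\to0$, we have $\gamma\{d\le\tau\}\to\gamma(F)\le\gamma(G)$. This proves the Main Lemma. $\square$

\head{Proof of the Main Theorem:}
At the cost of increasing $|\nu|(\C\setminus G)$ by $\delta\|\nu\|$, we may assume that $G$ is compact. Put
$$
a=|\nu(\C)|-|\nu|(\C\setminus G)-2\delta\|\nu\|.
$$
If $a\le0$, take $\s=0$. Otherwise apply the Main Lemma to an arbitrary compact set $S\subset G$. It gives
$$
a\le A_2(\delta)L\,\gamma(S)+|\nu|(G\setminus S).
$$
The Duality Lemma yields $0\le\s\le|\nu|\big|_G$ with $\|\s\|\ge a-\delta\|\nu\|$ and $C^*\s\le AA_2(\delta)L/\delta$. It remains to replace $\delta$ by $\delta/4$. $\square$

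\sect{X. The optimal bounds}

\head{Proof of a):}
At the cost of $\delta|\nu(\C)|$, we may assume that $G$ is compact. Let $S\subset G$ be compact and nonempty, and smear $\nu$ with $F=S$.

Let $z\notin S$, and let $x\in S$ be nearest to $z$. By (\ref{kernel}), and because $k_z(y)=1/(z-y)$ outside $B(z,d(z)/9)$,
$$
|f(z)-C_{2d(z)}\nu(x)|\lesssim\int\frac{d(z)\,d|\nu|(y)}{(d(z)+|x-y|)^2}\lesssim M .
$$
So $|f|\le L+AM$ off $S$. Then (\ref{smear}) and (\ref{htilde}) give
$$
\frac{|\nu(\C)|}{1+\delta}-|\nu|(\C\setminus G)\le A_1(\delta)(L+AM)\,\gamma(S)+|\nu|(G\setminus S).
$$
For $S=\emptyset$ this is trivial. If the left side is positive, apply the Duality Lemma; otherwise take $\s=0$. Finally replace $\delta$ by $\delta/3$. $\square$

\head{Proof of b):}
We first recall the quadratic identity of [TV] and [MPV]. Let $z$ satisfy $\int|z-y|^{-1}d|\nu|(y)<\infty$. Partial fractions give
$$
\iint_{|x-y|>\e}\frac{d\nu(x)\,d\nu(y)}{(z-x)(z-y)}=C\xi_\e(z),\qquad d\xi_\e=2\,C_\e\nu\,d\nu .
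$$
Since $\nu$ has no atoms, the left side tends to $C\nu(z)^2$ as $\e\to0$. Along a suitable sequence, $\xi_\e$ tends weakly to a measure $\xi$ with $\|\xi\|\le2I$. Along that sequence $C\xi_\e$ is bounded in $L^{3/2}_{\rm loc}$ and tends to $C\xi$ in the sense of distributions. Hence $(C\nu)^2=C\xi$ almost everywhere. In particular $I>0$.

Let $\nu_r$ be the convolution of $\nu$ with the normalized area measure on $B(0,r)$. Then
$$
|C\nu_r(z)|^2\le\frac1{\pi r^2}\int_{B(z,r)}|C\xi|\lesssim\NN\xi(z).
$$
For the last step, split $\xi$ at distance $2r$ from $z$. The near part contributes at most $AM_1\xi(z)$ to the mean. On $B(z,r)$, the Cauchy integral of the far part is within $AM_1\xi(z)$ of $C_{2r}\xi(z)$. Therefore, by (\ref{weak}),
$$
\gamma\{|C\nu_r|\ge\la\}\lesssim I/\la^2 .
$$

Given a compact set $S$, apply the Cut-off Lemma to $\{\dist(\cdot,S)\le r\}\cup\{|C\nu_r|\ge\la\}$, and use (\ref{split}) for $\nu_r$. Letting $r\to0$, we get
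$$
|\nu(\C)|\le(1+\delta)\,|\nu|(\C\setminus S)+AA_1(\delta)\Bigl(\la\gamma(S)+\frac I\la\Bigr).
$$
Take $\la=AA_1(\delta)I/(\delta|\nu(\C)|)$. The Duality Lemma applies with $\mu=|\nu|$ and $a=\frac{1-\delta}{1+\delta}|\nu(\C)|$. Replacing $\delta$ by $\delta/3$ finishes the proof. $\square$

\sect{XI. Proofs of the corollaries}

\head{Proof of Corollary 1:}
The class of functions $0\le\psi\le1$ with $C^*(\psi|\nu|)\le1$ is closed under countable convex combinations. So it contains a $\psi$ for which $|\nu|\{\psi>0\}$ is maximal.

Suppose that $E'=E\cap\{\psi=0\}$ has positive measure. By differentiation of measures, there is a disc $B$ with
$$
|\nu(B)|>0.9\,|\nu|(B),\qquad|\nu|(B\setminus E')<0.1\,|\nu|(B).
$$
For $x\in E'\cap B$ we have
$$
C^*(\nu|B)(x)\le C^*\nu(x)+\|\nu\|/\dist(x,\partial B)<\infty.
$$
So for large $L$ the Main Theorem applies to $\nu|B$, with $G=E'\cap B\cap\{C^*(\nu|B)\le L\}$ and $\delta=0.1$. It gives a nonzero measure $\s\le|\nu|\big|_{E'}$ with bounded $C^*\s$. This contradicts maximality.

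Conversely, let $C^*(\psi|\nu|)$ be bounded. By (\ref{circle}), the measure $\psi|\nu|$ has linear growth, and so it has no atoms. By facts 3) and 2) of Section I, $C^*\nu$ is finite $\psi|\nu|$-almost everywhere. $\square$

\head{Proof of Corollary 2:}
a) Apply the Main Theorem to $b\mu$ with $\delta=\alpha/8$. We get $\s=\psi\mu$ with $0\le\psi\le1$ and $\|\s\|\ge3\alpha/8$. By (\ref{circle}) and fact 3), the norm of $C$ on $L^2(\s)$ is at most $A(\alpha)L$. The set $F=\{\psi\ge\alpha/8\}$ has $\mu(F)\ge\alpha/4$. Passing from $\s$ to $\mu|F$ increases the norm by a factor of at most $8/\alpha$.

\smallskip
b) To avoid this last loss we use Menger curvature. Let $c(x,y,z)$ be the inverse radius of the circle through $x,y,z$, and put $c^2(\om)=\iiint c^2\,d\om\,d\om\,d\om$. For a positive measure with $M_1\om\lesssim\La$, the following are known [To, Chapter 3].

If $\|C\|_{L^2(\om)\to L^2(\om)}\lesssim\La$, then $c^2(\om)\lesssim\La^2\|\om\|$. If $\iint c(x,y,z)^2d\om(y)\,d\om(z)\lesssim\La^2$ for $\om$-a.e.\ $x$, then $\|C\|_{L^2(\om)\to L^2(\om)}\lesssim\La$.

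Put $\La=L+M$. Part a) of the optimal bounds, with $\delta=1/16$, gives a function $0\le\psi\le1$ that vanishes outside $\{M_1\mu\le M\}$ and satisfies
$$
\int\psi\,d\mu\ge7\alpha/16,\qquad C^*(\psi\mu)\lesssim\La .
$$
Let $Y=\{\psi\ge\alpha/16\}$ and $\mu_1=\mu|Y$. Then
$$
\|\psi\mu_1\|\ge3\alpha/8,\qquad c^2(\psi\mu_1)\lesssim\La^2\|\psi\mu_1\|,\qquad c^2(\mu_1)<\infty.
$$
As $\mu_1$ has no atoms, there are sets $F_j\subset Y$ with $1_{F_j}\to\psi$ weak$^*$ in $L^\infty(\mu_1)$. Their triple tensor products converge weak$^*$ too. Hence $\mu(F_j)\to\|\psi\mu_1\|$ and $c^2(\mu|F_j)\to c^2(\psi\mu_1)$.

Fix a large $j$. By Chebyshev's inequality there is $F\subset F_j$ with $\mu(F)\ge\frac34\mu(F_j)\ge\alpha/4$ such that
$$
\iint_{F_j\times F_j}c(x,y,z)^2d\mu(y)\,d\mu(z)\lesssim\La^2\qquad\text{for }x\in F.
$$
Since $M_1(\mu|F)\le2M$, this is the required set. $\square$

\sect{XII. Examples}

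We use repeatedly that, by (\ref{circle}), a positive measure with $C^*\s\le\La$ gives mass at most $\La r$ to any disc of radius $r$.

\head{The mass is sharp.}
Let $\nu=\nu_1+\nu_2$. Here $\nu_1$ is a positive uniform measure on the unit circle $G$, and $\nu_2$ is a positive measure of fixed mass on $B(3,r)$, $r<1$. Then $C^*\nu$ and $M_1\nu$ are bounded on $G$ independently of $r$. Every $0\le\s\le|\nu|$ with $C^*\s\le\La$, whether carried by $G$ or not, satisfies
$$
\|\s\|\le|\nu(\C)|-|\nu|(\C\setminus G)+\La r,
$$
and $r$ is arbitrarily small.

\head{Atoms must be excluded.}
If $\nu$ is the unit mass at $0$, then $C^*\nu(0)=0$. But no nonzero $0\le\s\le\nu$ has bounded Cauchy integral.

\head{Principal values are not enough.}
The probability measure $\pi^{-1}(r^2-x^2)^{-1/2}dx$ on $(-r,r)$ has principal value Cauchy integral $0$ on this interval. Letting $r\to0$ shows that $C^*\nu$ cannot be replaced by the principal value in the Main Theorem.

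\head{The order $I/|\nu(\C)|$ is sharp.}
Take radii $1=r_0>r_1>\dots>r_{n-1}\ge1/2$. Put the mass $(-1)^k(2n-2k-1)$ uniformly on the circle $|z|=r_k$. The masses with indices $k,\dots,n-1$ add up to $(-1)^k(n-k)$. So $\nu(\C)=n$, while $\|\nu\|=n^2$.

On the $k$-th circle, $C_\e\nu(z)\to(-1)^k/(2z)$ uniformly. Thus $I/|\nu(\C)|\le n$. On the other hand, every positive $\s$ on the closed unit disc with $\|\s\|\ge n/2$ has $\sup C^*\s\ge n/2$.

\bigskip\bigskip
\centerline{\bf References}
\bigskip

[D] G. David, Unrectifiable $1$-sets have vanishing analytic capacity, Rev. Mat. Iberoamericana 14 (1998), 369--479.

[DO] A. M. Davie, B. {\O}ksendal, Analytic capacity and differentiability properties of finely harmonic functions, Acta Math. 149 (1982), 127--152.

[F] M. Fern\`andez-Vilaseca, A $Tb$ type theorem for suppressed kernels, arXiv:2606.26401.

[JP] P. W. Jones, A. G. Poltoratski, Asymptotic growth of Cauchy transforms, Ann. Acad. Sci. Fenn. Math. 29 (2004), 99--120.

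[Ma] P. Mattila, Cauchy singular integrals and rectifiability of measures in the plane, Adv. Math. 115 (1995), 1--34.

[MMT] H. Martikainen, M. Mourgoglou, X. Tolsa, Improved Cotlar's inequality in the context of local $Tb$ theorems, arXiv:1512.02950.

[MPV] M. Melnikov, A. Poltoratski, A. Volberg, Uniqueness theorems for Cauchy integrals, Publ. Mat. 52 (2008), 289--314.

[NTV] F. Nazarov, S. Treil, A. Volberg, The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin, CRM preprint 519; arXiv, January 2014.

[NTV1] F. Nazarov, S. Treil, A. Volberg, Cauchy integral and Calder\'on--Zygmund operators on nonhomogeneous spaces, Internat. Math. Res. Notices 1997, no. 15, 703--726.

[NTV2] F. Nazarov, S. Treil, A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, Internat. Math. Res. Notices 1998, no. 9, 463--487.

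[T1] X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, Acta Math. 190 (2003), 105--149.

[T2] X. Tolsa, Growth estimates for Cauchy integrals of measures and rectifiability, Geom. Funct. Anal. 17 (2007), 605--643.

[To] X. Tolsa, Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory, Progress in Mathematics 307, Birkh\"auser, 2014.

[TV] X. Tolsa, J. Verdera, May the Cauchy transform of a non-trivial finite measure vanish on the support of the measure?, Ann. Acad. Sci. Fenn. Math. 31 (2006), 479--494.

\end{document}
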